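\documentclass[prb,onecolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\begin{document}

\title{Exact short-time dynamics and hysteresis in a family of XY noncollinear magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat-bath dynamics of XY magnets on the three-dimensional stacked triangular
lattice is studied for stiff plaquettes that each interact with a large but finite
number $\Omega$ of others. Mean-field theory gives these models a continuous
transition. We prove that the order parameter obeys a closed equation with an extra
nonanalytic term, generated by fluctuations of the opposite chirality. Ordered and
disordered initial states consequently select two different pseudocritical
temperatures. Their difference is obtained exactly, to leading order in $1/\Omega$,
as a function of the rigidity. It is proportional to $\Omega^{-4/3}$ for rigid plaquettes.
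\end{abstract}
\maketitle

Three antiferromagnetically coupled spins cannot satisfy all their bonds. For XY spins
the best compromise is a $120^\circ$ pattern with ${\bf S}_A+{\bf S}_B+{\bf S}_C={\bf 0}$,
which can wind around the triangle in either sense. A stacked triangular antiferromagnet
(STA) therefore chooses both an angle and a chirality when it orders. Experiments on such
materials find power laws whose exponents differ between compounds, and the order of the
transition has long been debated \cite{kawamura,dmt}.

Resummed perturbation series in three dimensions have produced a stable chiral fixed
point \cite{calabrese}. Other renormalization group methods find one only above five or
six spin components \cite{dmt,kompaniets,sanchez,codello}, and the conformal bootstrap,
under assumptions on the spectrum, requires more than $3.78$ \cite{reehorst}. Equilibrium
simulations indicate a first order transition. It is pronounced in the STAR model, whose
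triangles are rigid \cite{loison}, and weak in the STA \cite{itakura,ngo}.

Peles et al.\ \cite{peles} connected these two models by a rigidity parameter $r$.
Bekhechi, Southern, Peles and Mouhanna \cite{bekhechi} then applied the short-time test of
Sch\"ulke and Zheng \cite{schulke}, in which a critical temperature is estimated once from
an ordered initial state and once from a nearly disordered one. Their two estimates
differed by $\Delta T_c=0.0043$, $0.013$ and $0.023$ for $r=0$, $2$ and $4$. They read
this as hysteresis. Such temperatures are now usually interpreted as spinodals \cite{loscar}.

This evidence rests on fits over a finite time window, and to our knowledge the hysteresis
has not been derived from a microscopic dynamics. The difficulty is that it is absent from
mean-field theory, so that rigorous comparisons with mean-field statics \cite{biskup} or
dynamics \cite{demasi} cannot detect it. The expected mechanism is the one-loop effect of
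Coleman and Weinberg and of Halperin, Lubensky and Ma \cite{cw,hlm}. The kinetics of other
fluctuation-induced transitions has been studied by simulation and in the Hartree
approximation \cite{hartree}. The closest rigorous work derives stochastic $\phi^4$ and
$\phi^6$ equations from long-range spin dynamics with a scalar order parameter
\cite{mourrat,shen,gmw}. Here we prove the hysteresis and calculate $\Delta T_c$ for a
version of the family with exchange of extended range. We borrow the subtraction of a linear
process from Ref.~\onlinecite{daprato} and the use of Hermite polynomials of martingales from
Ref.~\onlinecite{mourrat}.

Label the disjoint triangular plaquettes by $x\in\mathbb Z^3$, with the third axis along the
stacking direction. Each carries unit spins ${\bf S}_{x\alpha}$, $\alpha=A,B,C$, and
\begin{equation}
H(r)=-\frac29\sum_{x,y,\alpha}K(x-y)\,{\bf S}_{x\alpha}\cdot
\Big(2{\bf S}_{y\alpha}-\sum_{\alpha'\ne\alpha}{\bf S}_{y\alpha'}\Big)
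+r\sum_x({\bf S}_{xA}+{\bf S}_{xB}+{\bf S}_{xC})^2 .
\label{H}
\end{equation}
The exchange is ferromagnetic within a sublattice and antiferromagnetic between sublattices.
Its ranges are integers $R_1,R_2,R_3$, and we put $\Omega=R_1R_2R_3$ and
$\|x\|=\max_i|x_i|/R_i$. The kernel $K\ge0$ is even, sums to one, and vanishes at $x=0$ and
for $\|x\|>1$. For a fixed $c_0>0$ we assume $K\le1/(c_0\Omega)$ everywhere, and
$K\ge c_0/\Omega$ on some box with at least $\max(2,c_0R_i)$ sites along axis $i$. Only
$\Omega$ has to be large, so the exchange may be confined to a column of plaquettes and its
nearest neighbours.

Regard the spins as complex numbers, let $\omega=e^{2\pi i/3}$, and define the amplitudes of
the two chiralities,
\begin{equation}
\sigma_\pm=\tfrac23\,(S_A+\omega^{\mp1}S_B+\omega^{\pm1}S_C),\qquad
\sigma=(\sigma_+,\sigma_-)\in\mathbb C^2=\mathbb R^4 .
\end{equation}
The exchange energy is $-\frac12\sum_{x,y}K(x-y)\,\sigma_x\cdot\sigma_y$. With
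$\sigma_0=S_A+S_B+S_C$ we have $|\sigma|^2=4-\frac49|\sigma_0|^2$. Let
$\nu\propto e^{-r|\sigma_0|^2/T}$ be the law of an isolated plaquette. In the heat-bath
dynamics each plaquette is redrawn at unit rate from $\nu_h\propto e^{h\cdot\sigma}\nu$,
where the local field is
\begin{equation}
h=(a,b)=T^{-1}K*\sigma .
\end{equation}
Write $\Phi(h)=\nu_h(\sigma)/T$, $\Phi_+(a,0)=af(|a|^2)$ and $\lambda=f(0)$.

Initially the plaquettes are independent and identically distributed, with
$\langle\sigma\rangle=(Tm_0,0)$ and $m_0>0$. This includes both protocols of
Ref.~\onlinecite{bekhechi}: the ground state, where $Tm_0=2$, and a disordered state with a
small seed. The mean-field equation is $\dot m=m[f(m^2)-1]$. We shall see that $f$ decreases,
so this equation has no hysteresis.

The kernel enters our result through two numbers, both of order $1/\Omega$:
\begin{equation}
v=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\frac{\hat K^2}{1-\hat K},\qquad
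\eps=\frac1{4\pi\sqrt{2\det D}},\quad\text{where } D=\tfrac12\sum_xK(x)\,xx^{\rm T}.
\end{equation}
Let $T_-$ be the solution near $1$ of $\lambda(T)=1+v$. Define
\begin{equation}
\Delta=\max_{m>0}\Big(\eps m-\frac{m^2}{9r}-\frac{m^4}{24}\Big),
\label{gap}
\end{equation}
and let $\rho$ be the maximizer. Then $\eps=2\rho/(9r)+\rho^3/6$, so
$\rho\asymp\min(\eps r,\eps^{1/3})$ and $\Delta\asymp\eps\rho$. Here $\asymp$ denotes
equality up to bounded factors.

\medskip\noindent{\bf Theorem.} {\it Fix $c_0$, $0<\delta\le1/6$ and $C_0\ge1$. There is
$c>0$ such that the following holds on the infinite lattice for all large $\Omega$. Suppose
that $\Omega^{1/2+\delta}\le r\le\infty$, $|T-T_-|\le C_0\Delta$ and $m_0\ge\rho/C_0$.
Let $m(t)$ solve
\begin{equation}
\dot m=m\,[\,f(m^2)-1-v+\eps m\,],\qquad m(0)=m_0 .
\label{ode}
\end{equation}
Then for each $x$, with probability at least $1-\exp(-\Omega^c)$,}
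\begin{equation}
|h_x(t)-(m(t),0)|\le\Omega^{-\delta/3}\,m(t)\qquad\text{for all }0\le t\le C_0/\Delta .
\label{main}
\end{equation}

\noindent{\bf Corollary.} {\it Put $T=T_-+\kappa\Delta$ with $\kappa$ fixed. Let
$\Omega\to\infty$ with $r\ge\Omega^{1/2+\delta}$, $\rho^3/(6\eps)\to p\in[0,1]$ and
$m_0/\rho\to y_0\in(0,\infty]$. For $s>0$, the ratio $\langle\sigma_+\rangle/\rho$ at time
$s/\Delta$ converges to the solution of
\begin{equation}
\frac{dy}{ds}=y\Big[\frac{4y-2(1-p)y^2-py^4}{2+p}-\kappa\Big],\qquad y(0+)=y_0 .
\label{scaled}
\end{equation}
As $s\to\infty$, the ground state ($y_0=\infty$) retains its order if and only if
$\kappa\le1$. All sufficiently small seeds die out if and only if $\kappa>0$. The two
pseudocritical temperatures defined in this way differ by $\Delta T_c=[1+o(1)]\Delta$.}
\medskip

The origin of the term $\eps m$ is simple. Order of amplitude $m$ in one chirality damps the
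other at the rate $m^2/2$. In three dimensions this lowers $\langle|b|^2\rangle$ by $2\eps m$.
Since $b$ in turn damps $a$ at the rate $|b|^2/2$, the order reinforces itself. The proof has
to control this feedback for times much longer than $1/\eps$.

\medskip\noindent{\it Conventions.}
Constants $c,C$ may depend on $c_0,C_0,\delta$. Put
\[
\bar t=1+t,\qquad \tau=1+v-\lambda,\qquad
\vt=\eps^{1/2}/\rho\le C\Omega^{-\delta},\qquad \Lambda=\Omega^\gamma ,
\]
where $\gamma>0$ is chosen last. We write $P\lesssim Q$, or $P=\tilde O(Q)$, if
$|P|\le C\Lambda^kQ$ with $k$ independent of $\gamma$. This absorbs logarithms of $\Omega$.
Errors of size $\Omega^Ce^{-\Omega^c}$ are called negligible.

All times considered are below $\Omega^2$. The state at $x$ depends only on the updates reached
from $x$ by chains running backwards in time with steps in the support of $K$. The expected
number of chains of $n$ updates is at most $(C\Omega t)^n/n!$, which is negligible for
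$n\asymp\Omega^4$. We may therefore work on a torus with sides $2^kR_i$, where $2^k\asymp\Omega^4$.

\medskip\noindent{\it One plaquette.}
Let $W(h)=\ln\nu(e^{h\cdot\sigma})$, so that $\Phi=\nabla W/T$. For $r=\infty$,
\[
W=\ln\tfrac12[I_0(2|a|)+I_0(2|b|)]=\tfrac12|h|^2-\tfrac14|a|^2|b|^2+O(|h|^6),\qquad
Tf(w)=1-\tfrac1{24}w^2+O(w^3).
\]
The absence of an $|a|^4$ term is the mean-field tricriticality noticed by Zumbach (see
Ref.~\onlinecite{kawamura}). Here $Tf(w)$ is a quotient of two power series with positive
coefficients, whose ratios $1,1,\frac23,\frac24,\dots$ do not increase. Hence $f'(w)<0$ for $w>0$.

For large $r$, Laplace's method shows that $W$ and its derivatives change by $O(1/r)$ on
$|h|\le3$, and that $s_0=\nu(|\sigma_0|^2)=T/r+O(r^{-2})$. Close to a rigid triangle the
minority amplitude has modulus $\frac23|\sigma_0|+O(|\sigma_0|^2)$. Consequently
$\nu(|\sigma_+|^2)=2-\frac29s_0$ and $\nu(|\sigma_+|^4)=8-\frac{32}9s_0+o(s_0)$, and the
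fourth cumulant of ${\rm Re}\,\sigma_+$ is $-\frac23s_0+o(s_0)$. It follows that
\begin{equation}
\lambda-f(w)=[1+o(1)]\Big(\frac w{9r}+\frac{w^2}{24}\Big)\quad(w,\,1/r\to0),\qquad
-f'(w)\asymp\frac1r+w\quad(w\le9).
\label{f}
\end{equation}
Also $\lambda=(1-s_0/9)/T$ and $ds_0/dT=O(1/r)$. Thus $\tau=[1+o(1)](T-T_-)$ and
$T-1=O(\chi)$, where $\chi=1/r+\eps\le C\eps^{1/2}$.

By spin rotations and cyclic relabelling of the sublattices, each monomial of $W$ is a monomial
in $|a|^2,|b|^2$ times a power of $(ab^*)^3$ or of its conjugate. Therefore
\begin{align}
\Phi_+&=af(|a|^2)-\tfrac12a|b|^2+O\big(|h||b|^2(|h|^2+\chi)\big),\label{Pp}\\
\Phi_-&=(1-\tilde\mu)\,b,\qquad
\tilde\mu=\tau-v+\tfrac12|a|^2+O(|h|^4+\chi|h|^2),\label{Pm}
\end{align}
with $\tilde\mu$ possibly complex. When $|b|/|a|$ and $\eps/|a|^2$ are small,
\begin{equation}
|1-\tilde\mu|\le1-c|a|^2,\qquad|\tilde\mu|\le C|a|^2 .
\label{damp}
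\end{equation}
For small $|a|$ this follows from (\ref{Pm}). Otherwise it holds because $1-\tilde\mu$ is close
to $2/[1+I_0(2|a|)]$.

\medskip\noindent{\it The reference trajectory.}
Let $q=m^2/r+m^4$. While $m$ exceeds a large multiple of $\rho$, (\ref{f}) gives
$\eps m+|\tau|\le q$ and $\dot q\le-cq^2$. Once below that level $m$ stays below it, and
$|\dot m/m|\le C\Delta$. Hence, for $t\le C_0/\Delta$,
\begin{equation}
m\ge c\rho,\qquad
m^4+\chi m^2+\eps m+|\tau|+\frac{|\dot m|}m\le\frac C{\bar t},\qquad
\frac{\eps^{1/2}}m+\eps^{3/2}\bar t+\eps\Big(\frac{\bar t}m\Big)^{1/2}\le C\vt .
\label{scales}
\end{equation}
The third inequality follows from the first two. In particular $m(s)\asymp m(t)$ for
$t/2\le s\le t$.

\medskip\noindent{\it Kernels.}
Let $P_u=e^{u(K-1)}$ and $G_u=K*P_u$, with powers understood as convolutions. Put
$[\phi]=\max_{\|z\|\le1}\|\phi(\cdot+z)-\phi\|_1$. Then
\begin{equation}
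\|G_u\|_1=1,\qquad\|G_u\|_\infty\le C\eps\bar u^{-3/2},\qquad
[G_u]\le[P_u]\le C\bar u^{-1/2}.
\label{kernel}
\end{equation}
Indeed, $K$ dominates a fixed multiple of the uniform law on a box. So $P_u$ has as a
convolution factor the $n$th power of that law, with $n$ Poisson of mean $cu$. This power is a
product of unimodal one-dimensional laws with maxima at most $C/(R_i\sqrt{n+1})$, which gives
(\ref{kernel}). An exponential moment bound shows that the mass of $G_u$ outside
$\|x\|\le\Lambda\bar u^{1/2}$ is negligible.

For $0\le\mu\le\frac12$ let $G_u^\mu=e^{-\mu u}G_{(1-\mu)u}$. The associated variance is
\begin{equation}
v(\mu)=2\int_0^\infty\|G^\mu_u\|_2^2\,du
=\int\frac{d^3k}{(2\pi)^3}\frac{\hat K^2}{1-(1-\mu)\hat K}
=v-\eps\sqrt{2\mu}+O(\eps\mu).
\label{var}
\end{equation}
To see this, set $w=k\cdot Dk$. Then $1-\hat K=w+O(w^2)$ and $1-\hat K\ge c\min(w,1)$. The region
$w\ge c$ contributes $O(\eps\mu)$ to $v-v(\mu)$, by Parseval's identity. For $w<c$ the
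integrand of $v-v(\mu)$ is $\mu[1+O(w)]/[w(w+\mu)]$, which gives
$\sqrt\mu/(4\pi\sqrt{\det D})+O(\eps\mu)$.

For $j=1,2,4,\dots$ partition the torus into nested $j$-blocks with sides $jR_i$, and let $\Pi_j$
average over each block. Clearly $\|\phi-\Pi_j\phi\|_1\le Cj[\phi]$. Writing
$\phi=(\phi-\Pi_1\phi)+\sum_{j<\ell}(\Pi_j-\Pi_{2j})\phi+\Pi_\ell\phi$ gives, for any field $\xi$,
\begin{equation}
\Big|\sum_x\xi\phi\Big|\le\|\Pi_\ell\xi\|_\infty\|\phi\|_1
+C[\phi]\Big(\|\xi\|_\infty+\sum_{j<\ell}j\|\Pi_j\xi\|_\infty\Big).
\label{block}
\end{equation}
Throughout, $j$ and $\ell$ are powers of two.

\medskip\noindent{\it The noise.}
The dynamics gives $d\sigma_x=[\nu_{h_x}(\sigma)-\sigma_x]dt+dM_x$, where the $M_x$ are
orthogonal martingales with bounded jumps. Thus
\[
dh=[-h+K*\Phi(h)]\,dt+T^{-1}K*dM .
\]
Define the linear processes
\[
X^\mu(t)=T^{-1}\int_0^tG^\mu_{t-s}*dM(s),\qquad X=X_+^0,\qquad B=X^\mu_- .
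\]
We use Freedman's inequality \cite{freedman} in the following form. A martingale starting at zero,
with jumps at most $J$ and predictable quadratic variation at most $V^2$, stays below
$\Lambda(V+J)$ in modulus except with probability $2e^{-\Lambda/2}$.

Each application below holds simultaneously for all positions, times and $\mu$. For this, take a
union bound over a grid whose spacing is a large negative power of $\Omega$. Up to negligible
probability no time step of the grid contains more than $\Lambda$ updates, each of which has an
effect within the stated bounds. Between updates, all derivatives in the times and in $\mu$ are
bounded by a fixed power of $\Omega$. We work on the resulting event, where $\mu$ may be chosen to
depend on the trajectory.

Fix $t$, and let $U(s)$ be a real component of the integral defining $X^\mu(t)$, stopped at
$s=t-u$. Its jumps are at most $C\eps\bar u^{-3/2}$ and its quadratic variation is at most
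$C\eps\bar u^{-1/2}$. The average of $G^\mu_u$ over a $j$-block has supremum and squared $\ell^2$
norm at most $C\eps(j^2+u)^{-3/2}$. Hence
\begin{equation}
U(t-u)\lesssim\eps^{1/2}\bar u^{-1/4},\qquad\Pi_jX^\mu\lesssim(\eps/j)^{1/2}.
\label{lin}
\end{equation}

\medskip\noindent{\it The continuity argument.}
Write $a=A+X$ and $A=m(t)+Y$. The jumps of $a$ and $X$ agree, so $Y$ is continuous in time. For
two space-time points put $d=1+\|x-y\|+|t-s|^{1/2}$. Let $t_*$ be the first time at which one of
the bounds
\begin{equation}
|Y|+|b|\le\vt^{1/3}m(t),\qquad
|Y_x(t)-Y_y(s)|\le\vt^{1/3}m(t)\,\bar t^{-1/2}d\quad(t/2\le s\le t)
\label{boot}
\end{equation}
fails somewhere. Hoeffding's inequality gives $|Y(0)|+|b(0)|\lesssim\eps^{1/2}$, so they hold
initially. From now on $t<t_*$ and $t\le C_0/\Delta$. We shall improve the factor $\vt^{1/3}$ to
$\tilde O(\vt^{1/2})$.

Two consequences of (\ref{boot}) are
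\begin{equation}
|A_x(t)-A_y(s)|\le Cm(t)\,\bar t^{-1/2}d,\qquad b\lesssim\eps^{1/2}.
\label{crude}
\end{equation}
The first uses (\ref{scales}). For the second, $Z=b-X_-^0$ satisfies
$\dot Z=-Z+K*[(1-\tilde\mu)Z-\tilde\mu X^0_-]$. By (\ref{damp}), $\|Z\|_\infty$ cannot increase
while it exceeds $C\|X^0_-\|_\infty$.

\medskip\noindent{\it Products of the noise.}
Let $U,V$ be distinct real components of $(X,B)$. Let $v_V$ equal $v$ or $v(\mu)$ according as $V$
belongs to $X$ or $B$. If $\xi$ is one of $UV$, $V^2-v_V$, $U(V^2-v_V)$ and $n$ is its degree, we
claim that
\begin{equation}
\xi\lesssim\eps^{n/2},\qquad\Pi_j\xi\lesssim\eps^{n/2}[\,j^{-1}+e(t)\,],\qquad
e(t)=\bar t^{-1/2}+\eps^{1/2}.
\label{wick}
\end{equation}
The first bound follows from (\ref{lin}). For the second we need the covariance rate of $M_y$,
\[
\Gamma_y=\nu_{h_y}(\sigma\sigma^{\rm T})+\sigma_y\sigma_y^{\rm T}
-\nu_{h_y}(\sigma)\sigma_y^{\rm T}-\sigma_y\nu_{h_y}(\sigma)^{\rm T}.
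\]
At time $s$ we have $|h|\le C\bar s^{-1/4}$. Since $W$ is even,
$\nu_h(\sigma)=O(\bar s^{-1/4})$ and $\nu_h(\sigma\sigma^{\rm T})=I+O(e(s))$. Take deterministic
weights $|w_y|\le1$ on a $1$-block, and let $F$ be an entry of $\sigma$ or of
$\sigma\sigma^{\rm T}$. Solving the linear equation for $F(\sigma_y)$ and applying Freedman's
inequality gives
\[
\eps\sum_yw_yF(\sigma_y(s))=\eps\sum_yw_y\Big[e^{-s}F(\sigma_y(0))
+\int_0^se^{s'-s}\nu_{h_y(s')}(F)\,ds'\Big]+\tilde O(\eps^{1/2}).
\]
So the weighted average of $\sigma_y$ is $\tilde O(\bar s^{-1/4}+\eps^{1/2})$, and that of
$\sigma_y\sigma_y^{\rm T}-I$ is $\tilde O(e(s))$. By (\ref{lin}) and (\ref{crude}),
$\nu_{h_y}(\sigma)$ is constant on the block up to $\tilde O(e(s))$. Altogether
$\eps\sum_yw_y(\Gamma_y/T^2-2I)\lesssim e(s)$. Let $G^i$ be the kernel of component $i$. Summing
over the $\tilde O(\bar u^{3/2})$ blocks that carry its mass, we obtain
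\begin{equation}
\Xi^{ik}:=\sum_yG^i_u(x-y)G^k_u(x-y)\,[\Gamma^{ik}_y(s)/T^2-2\delta_{ik}]
\lesssim\eps\bar u^{-3/2}e(s).
\label{bracket}
\end{equation}

Now form $\xi(s)$ from the stopped integrals $U(s),V(s)$, with $v_V$ replaced by
$2\int_0^s\|G^V_{t-s'}\|_2^2ds'$. At $s=t$ this number differs from $v_V$ by
$O(\eps\bar t^{-1/2})$. By It\^o's formula, $\xi(s)$ is a compensated sum of jumps plus a drift.
With $u=t-s$, the drift rate is $\frac12\sum_{i,k}\Xi^{ik}\partial_i\partial_k\xi$, plus a
third-order term $O(\eps^2\bar u^{-3})$ when $n=3$. By (\ref{bracket}) its integral is
$\tilde O(\eps^{n/2}e(t))$.

For the compensated sum, stop when the first bound in (\ref{lin}) fails, which does not occur on
our event. An update at $y$ then changes $\xi_x$ by
$\tilde O[(\eps^{1/2}\bar u^{-1/4})^{n-1}(G^U_u+G^V_u)(x-y)]$. The block average has jumps
$\tilde O(\eps^{(n+1)/2}j^{-3})$ and quadratic variation
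\[
\lesssim\eps^n\int_0^\infty\bar u^{-(n-1)/2}(j^2+u)^{-3/2}du\le C\eps^nj^{-2}.
\]
Freedman's inequality completes the proof of (\ref{wick}).

\medskip\noindent{\it The opposite chirality.}
The central step shows that $b$ follows the linear process whose damping is set by the local
value of $A$. Suppose that $t\ge\vt/\eps$, write $m=m(t)$, and choose
$\ell_*\asymp\vt^{-1/2}/m$. By (\ref{scales}),
\begin{equation}
m\ll1,\qquad m^2t\ge c/\vt,\qquad e(t)\le C/\ell_* .
\label{late}
\end{equation}
Thus $e$ can be dropped from (\ref{wick}) for $j\le\ell_*$ and times in $[t/2,t]$. Fix a site
$x_0$, put $A_0=A_{x_0}(t)$, and take $\mu=|A_0|^2/2$ in the definition of $B$. With $d$ measured
from $(x_0,t)$, we claim that at time $t$
\begin{equation}
b-B\lesssim\frac{\vt\,(1+md)}{\eps^{1/2}\,t}.
\label{slave}
\end{equation}

On $[t/2,t]$ decompose $b-B=Z_1+Z_2$, where $Z_1(t/2)=0$ and
\begin{align*}
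\dot Z_1&=-Z_1+K*[(1-\mu)Z_1+(\mu-\tilde\mu)B],\\
\dot Z_2&=-Z_2+K*[(1-\tilde\mu)Z_2+(\mu-\tilde\mu)Z_1].
\end{align*}
Then $Z_1(s)=\int_0^{s-t/2}G^\mu_u*[(\mu-\tilde\mu)B](s-u)\,du$. By (\ref{Pm}) and (\ref{scales}),
\begin{equation}
\tilde\mu-\mu=\tfrac12(|A|^2-|A_0|^2)+A\cdot X+\tfrac12(|X|^2-2v)+O(1/t).
\label{mu}
\end{equation}
After multiplication by $B$, the first three terms are sums of products $\psi\xi$. Here $\xi$ has
degree $n=1,2,3$ in the noise and obeys (\ref{lin}) or (\ref{wick}). By (\ref{crude}), where
$G^\mu_u$ is not negligible the coefficient $\psi$ is $\tilde O(\Psi)$ and varies by
$\tilde O(\Psi\bar u^{-1/2})$ over distances $\|z\|\le1$. The three values of $\Psi$ are
$m^2t^{-1/2}(d+\bar u^{1/2})$, $m$ and $1$. Equation (\ref{block}) with $\phi=G^\mu_u\psi$ and
$\ell\asymp1/m$ gives
\[
G^\mu_u*(\psi\xi)\lesssim e^{-\mu u}\,\Psi\Big(1+\frac1{m\bar u^{1/2}}\Big)\times
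\begin{cases}(\eps m)^{1/2},&n=1,\\ \eps^{n/2}m,&n=2,3.\end{cases}
\]
Integrate over $u$, using $\mu\asymp m^2$, and bound the last term of (\ref{mu}) pointwise.
This yields
\[
Z_1\lesssim\Big(\frac\eps{mt}\Big)^{1/2}(1+md)+\eps+\frac{\eps^{3/2}}m+\frac{\eps^{1/2}}{m^2t}.
\]
By the third inequality in (\ref{scales}), each term is at most a constant times the right side
of (\ref{slave}).

For $Z_2$, (\ref{damp}) gives $|1-\tilde\mu|\le1-c\mu$ and $|\mu-\tilde\mu|\le C\mu$. Since $K\ge0$,
\[
|Z_2(t)|\le e^{-c\mu t/2}\|Z_2(t/2)\|_\infty+C\mu\int_0^{t/2}G^{c\mu}_u*|Z_1(t-u)|\,du .
\]
The first term is negligible by (\ref{late}). The second averages $|Z_1|$, with bounded total
weight, over space-time distances of order $1/m$. This proves (\ref{slave}).

\medskip\noindent{\it The force on the order parameter.}
Set $g(A)=A[f(|A|^2)-v+\eps|A|]$, so that $\dot m=-m+g(m)$. Then
\[
\dot A=-A+K*[g(A)+N],\qquad N=\Phi_+-X-g(A).
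\]
By (\ref{f}) and (\ref{scales}), $af(|a|^2)=Af(|A|^2)+\lambda X+O(|X|/\bar t)$. Inserting this
in (\ref{Pp}) and using (\ref{crude}) gives
\begin{equation}
N=-\tfrac12A\,(|b|^2-2v+2\eps|A|)-\tfrac12X\,(|b|^2-2v)+\tilde O(\vt m/\bar t).
\label{N}
\end{equation}
In particular $N\lesssim m\eps+\vt m/\bar t$. We claim that, for every $\phi$,
\begin{equation}
\sum_xN\phi\lesssim\vt^{1/2}m\,\big(\bar t^{-1}\|\phi\|_1+\bar t^{-1/2}[\phi]\big).
\label{force}
\end{equation}
For $t\le\vt/\eps$ the pointwise bound suffices.

For later times take a $j$-block $Q$ with $j\le\ell_*$, and choose $x_0\in Q$. In (\ref{N})
replace $b$ by $B$, and replace both $v-\eps|A|$ in the first bracket and $v$ in the second by
$v(\mu)$. By (\ref{var}), $v(\mu)=v-\eps|A_0|+O(\eps m^2)$. Equations (\ref{slave}),
(\ref{crude}) and (\ref{scales}) bound the total cost on $Q$ by
\[
\tilde O\big(m\eps^{1/2}|b-B|+\eps m^2jt^{-1/2}+\eps m^3+\eps^{3/2}m\big)
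\lesssim\vt(1+mj)\,m/t .
\]
What remains is $-\frac12(A+X)(|B|^2-2v(\mu))$. By (\ref{wick}), the part containing $X$ has
average $\tilde O(\eps^{3/2}/j)$. For the part containing $A$, use (\ref{block}) with $\ell=j$ and
$\phi=A1_Q/|Q|$. Here $\|\phi\|_1\le Cm$ and $[\phi]\le Cm/j$, so the average is
$\tilde O(m\eps/j)$. Hence
\[
\Pi_jN\lesssim m\eps/j+\vt^{1/2}m/t\qquad(j\le\ell_*).
\]
Now (\ref{block}) with $\ell=\ell_*$ gives (\ref{force}), because $\eps m\le C/t$,
$\eps t^{1/2}\le C\vt$ and $\ell_*\le Ct^{1/2}$.

\medskip\noindent{\it End of the proof of the theorem.}
The real and imaginary parts $Y_1,Y_2$ of $Y$ obey
\[
\dot Y_k=-Y_k+K*(\alpha_kY_k+N'_k),\qquad
\alpha_2=1+\dot m/m,\qquad\alpha_1=\alpha_2+2m^2f'(m^2)+\eps m .
\]
The difference $N'-N$ is the quadratic Taylor remainder of $g$. It is at most
$C(\eps+m/r+m^3)|Y|^2\le C\vt^{2/3}m/\bar t$, so $N'$ also satisfies (\ref{force}).

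Up to $O(\eps)$, the $\alpha_k$ are variances under $\nu_{(m,0)}$ divided by $T$, so
$\alpha_k\asymp1$. Equations (\ref{f}) and (\ref{scales}) give $|\alpha_k-1|\le C/\bar t$ and
$\alpha_1\le\alpha_2+C\Delta$. The propagator from $s$ to $t$ is therefore
\[
e^{\int_s^t(\alpha_k-1)}P_u,\qquad u=\int_s^t\alpha_k\asymp t-s,\qquad
e^{\int_s^t(\alpha_k-1)}\le C\,\frac{m(t)}{m(s)} .
\]
Duhamel's formula and (\ref{force}), with $\phi=G_u$, yield
\[
\frac{Y(t)}{m(t)}\lesssim\vt+\vt^{1/2}\int_0^t
\big(\bar s^{-1}+\bar s^{-1/2}\bar u^{-1/2}\big)ds\lesssim\vt^{1/2}.
\]
For $\|z\|\le1$ take instead $\phi=G_u(\cdot+z)-G_u$. By (\ref{kernel}) and the semigroup property,
$\|\phi\|_1\le C\bar u^{-1/2}$ and $[\phi]\le C\bar u^{-1}$. Hence
\[
\frac{Y_{x+z}(t)-Y_x(t)}{m(t)}\lesssim\vt\,\bar t^{-1/2}+\vt^{1/2}\int_0^t
\big(\bar s^{-1}\bar u^{-1/2}+\bar s^{-1/2}\bar u^{-1}\big)ds
\lesssim\vt^{1/2}\,\bar t^{-1/2}.
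\]
For time increments, restart Duhamel's formula at $s\in[t/2,t]$. The exponential factor is
$1+O((t-s)/\bar t)$. The last estimate controls $(P_u-1)Y(s)$, and (\ref{force}) controls the
integral from $s$ to $t$. Each of the three contributes
$\tilde O[\vt^{1/2}m\,\bar t^{-1/2}(1+t-s)^{1/2}]$.

Since also $b\lesssim\vt m$, both bounds (\ref{boot}) hold with $C\Lambda^k\vt^{1/2}$ in place of
$\vt^{1/3}$. Choose $\gamma$ so small that this factor is $o(\vt^{1/3})$ and
$o(\Omega^{-\delta/3})$. The field $Y$ is continuous, and the jumps of $b$ are $O(\eps)$. So the
bounds cannot fail at any time up to $C_0/\Delta$. Together with $X\lesssim\vt m$, this proves
(\ref{main}). \hfill$\square$

\medskip\noindent{\it Proof of the corollary.}
The field $h$ is bounded, and $\langle\sigma\rangle=T\langle h\rangle$ by translation invariance.
Hence $\langle\sigma_+\rangle=[1+o(1)]m$. The equation for $\rho$ gives
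$\rho^2/(9r)=[\frac12(1-p)+o(1)]\eps\rho$, $\rho^4/24=[\frac14p+o(1)]\eps\rho$ and
$\Delta=[\frac14(2+p)+o(1)]\eps\rho$. By (\ref{f}), the rescaled equation (\ref{ode}) converges to
(\ref{scaled}) uniformly for bounded $y$. The inequality $\dot q\le-cq^2$ bounds the scaled time
spent above a large level $y$ by $C/y^2$, which covers $y_0=\infty$. Finally, the fraction in
(\ref{scaled}) is concave, vanishes at $y=0$, reaches its maximum $1$ at $y=1$ and tends to
$-\infty$. The statements about $s\to\infty$ follow. \hfill$\square$
\medskip

The two histories also differ in energy. Since $K(0)=0$, the mean exchange energy per plaquette
obeys $\dot E=-2E-T^2\langle h\cdot\Phi(h)\rangle$ exactly. By (\ref{main}),
$E/\rho^2\to-y(s)^2/2$. For $0<\kappa\le1$ the ordered run therefore settles lower than the
disordered one by $\rho^2y_+^2/2$, where $y_+\ge1$ is the largest fixed point of (\ref{scaled}).

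The gap is not an artefact of comparing two initial states. Suppose the exchange acts on
$\sigma_+$ alone, which leaves the mean-field equation unchanged. Then $b=0$. Delete
$-v+\eps|A|$ from $g$ and take $|\lambda-1|\le C_0\Delta$. One finds directly that
$N\lesssim\vt m/\bar t$, so the last step of the proof applies and gives
$\dot m=m[f(m^2)-1]$. The two pseudocritical temperatures then agree to within $o(\Delta)$.
The short-time test thus separates two magnets whose order parameters obey the same mean-field
equation.

Table I gives the two limits of (\ref{gap}). The gap increases with $r$, at first linearly, and
saturates for $r\gg\Omega^{2/3}$. Equation (\ref{ode}) also determines the decay from the ground
state for $1\ll t\ll1/\Delta$. It is $m\simeq(6/t)^{1/4}$ for $t\ll r^2$ and
$m\simeq[9r/(2t)]^{1/2}$ for $t\gg r^2$. The apparent exponent therefore falls as the rigidity
rises. Both trends agree in direction with those measured in Ref.~\onlinecite{bekhechi}, although
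the numerical values belong to a different regime.

\begin{table}[h]
\caption{Leading behavior of the temperature gap, of the order parameter $\rho$ at the upper
pseudocritical temperature, and of the decay that precedes the time $1/\Delta$.}
\begin{tabular}{|c|c|c|c|}
\hline
$r$ & $\Delta T_c$ & $\rho$ & decay\\
\hline\hline
$\Omega^{1/2+\delta}\le r\ll\Omega^{2/3}$ & $\frac94\,r\eps^2$ & $\frac92\,r\eps$ & $t^{-1/2}$\\
\hline
$\Omega^{2/3}\ll r\le\infty$ & $\frac34\,6^{1/3}\eps^{4/3}$ & $(6\eps)^{1/3}$ & $t^{-1/4}$\\
\hline
\end{tabular}
\end{table}

In summary, we have derived the short-time evolution of a family of three-dimensional XY
noncollinear magnets from their microscopic dynamics, with a controlled error. Fluctuations of the
opposite chirality produce a hysteresis that mean-field theory misses, and its width is given by
(\ref{gap}). The result holds for plaquette heat-bath dynamics over any fixed multiple of the
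relaxation time $1/\Delta$. It requires large $\Omega$ and $r\ge\Omega^{1/2+\delta}$, so it does
not cover the nearest-neighbour models of Ref.~\onlinecite{bekhechi}, where the evidence remains
numerical. The eventual decay of the metastable branch, the equilibrium transition and the
Heisenberg case are not treated here.

\end{document}
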